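\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bN}{\mathbf N}
\newcommand{\ep}{\varepsilon}
\newcommand{\lo}{{\rm lo}}
\newcommand{\hi}{{\rm hi}}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf Sharp stability time and extended lifespan for the dispersive SQG equation on the whole plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the inviscid surface quasi-geostrophic equation in $\R^2$ near the steady state $-x_2$, for perturbations of size $\ep$ in $H^s$ with no spatial localization. For every $s>3$, the $H^s$ norm remains of size $\ep$ up to time $c\,\ep^{-2}|\log\ep|^{-3}$, and it can grow by any prescribed factor at a time of order $\ep^{-2}$. The best earlier time for such data was $\ep^{-4/3}$. Solutions outlive this growth: for every $\beta<5/2$ and large $s$, they exist and stay close to the linear flow in $H^4$ up to time $\ep^{-\beta}$.
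The proof has three ingredients. First, we extend the weighted energy of Li and Li for the porous media equation to a triangular system, which shows that high norms grow only polynomially. Second, we analyze the degenerate three-wave resonances and prove a trilinear estimate that loses only the power $T^{1/4}$ of time. Third, we combine the two to control the flux towards high frequencies.
\end{abstract}

\tableofcontents

\section{Introduction}

The inviscid surface quasi-geostrophic (SQG) equation models the temperature $\rho$ on the boundary of a rapidly rotating stratified fluid. It reads
\[
\partial_t\rho+u\cdot\nabla\rho=0,\qquad
u=(u^1,u^2)=\cR^\perp\rho:=(-\cR_2\rho,\cR_1\rho),
\]
where $\cR_j=\partial_j(-\Delta)^{-1/2}$. We are concerned with the rest state $\rho_s=-x_2$, $u_s=0$. Setting $\rho=\theta-x_2$ leads to the \emph{dispersive SQG equation}
\begin{equation}\label{sqg}
\partial_t\theta+u\cdot\nabla\theta=\cR_1\theta,\qquad
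u=\cR^\perp\theta,\qquad \theta(0)=\theta_0,\qquad x\in\R^2 .
\end{equation}
Its linear waves have the dispersion relation $\lambda(\xi)=\xi^{(1)}/|\xi|$, where $\xi=(\xi^{(1)},\xi^{(2)})$.

\subsection{Known Results}

The local theory of SQG goes back to Constantin, Majda and Tabak \cite{CMT}. For data of size $\ep$ in $H^s$, $s>2$, it gives a lifespan of order $\ep^{-1}$. With dissipation added to \eqref{sqg}, Kiselev and Nazarov \cite{KN} proved global regularity in the critical case. Cannone, Miao and Xue \cite{CMX} treated the supercritical case under strong dispersion.

For the inviscid equation, Elgindi and Widmayer \cite{EW} found the sharp linear decay rate $t^{-1/2}$ and obtained the lifespan $\ep^{-4/3}$ for localized data; see also \cite{WC,Wan}. Jurja and Ko \cite{JK} reached the same time for data that are only small in $H^{3+}$. Jurja and Widmayer \cite{JW} obtained the time $\ep^{-2}$ for very smooth localized data, by propagating the scaling vector field together with angular regularity. They explain that this ``cubic'' time is the limit of the usual energy estimate. They pose the later behavior as an open problem for the Boussinesq system, which their method treats together with \eqref{sqg}.

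The incompressible porous media (IPM) equation is the dissipative counterpart of \eqref{sqg}, with $\cR_1^2$ in place of $\cR_1$ and a different velocity law. Li and Li \cite{LL} recently proved that $-x_2$ is stable for IPM in $H^s(\R^2)$, $s>2$, using an energy with the weight $(1-\partial_2\theta)^{-2s}$. Bianchini, Crin-Barat, Shou and Wang \cite{BCSW} independently obtained stability through isopycnal coordinates.

Two questions thus remained for \eqref{sqg} with general Sobolev data. For how long does a small solution stay small in $H^s$? Does it continue to exist beyond the cubic time?

\subsection{Main theorem}

The following theorem determines the exponent in the first question and answers the second one affirmatively.

\begin{Theorem}\label{main}
\begin{enumerate}
\item[(i)] Let $s>3$. There are $c_s,\ep_s>0$ such that, if $\|\theta_0\|_{H^s}\le\ep\le\ep_s$, then \eqref{sqg} has a unique solution $\theta\in C([0,T];H^s)$, and
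\[
\sup_{0\le t\le T}\|\theta(t)\|_{H^s}\le2\ep,\qquad T=c_s\,\ep^{-2}|\log\ep|^{-3}.
\]
\item[(ii)] Let $2<\beta<5/2$. There are an integer $s=s_\beta$ and $\ep_\beta>0$ such that, if $\|\theta_0\|_{H^s}\le\ep\le\ep_\beta$, then \eqref{sqg} has a unique solution $\theta\in C([0,\ep^{-\beta}];H^s)$. On this interval,
\[
\|\theta(t)-e^{t\cR_1}\theta_0\|_{H^4}\le\ep^{4/3},\qquad
\|\theta(t)\|_{H^s}\le C_s\,\ep\,\langle t\rangle^{s^2}.
\]
\item[(iii)] Let $s>3$. There is $c_s'>0$ with the following property. For every $K\ge1$ and all sufficiently small $\ep$, there is a Schwartz function $\theta_0$ with $\|\theta_0\|_{H^s}\le\ep$ whose solution exists on $[0,K^2\ep^{-2}]$ and satisfies
\[
\|\theta(K^2\ep^{-2})\|_{H^s}\ge c_s'K^s\ep .
\]
\end{enumerate}
\end{Theorem}

We compare this with the earlier results.
\begin{itemize}
\item Part (i) raises the exponent $4/3$ of \cite{JK} to $2$ at the same regularity. By (iii), the exponent $2$ is optimal.
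\item Part (ii) passes the time $\ep^{-2}$ of \cite{JW} and needs no localization. By (iii), it cannot be proved by keeping the top norm of size $\ep$.
\item If $\cR_1$ is replaced by $A\cR_1$ with $A\gg1$, then (ii) and rescaling give every $H^\infty$ datum a lifespan of at least $A^{3/2-}$. The exponent $4/3$ corresponds to $A^{1/3}$.
\end{itemize}
A logarithmic gap remains between (i) and (iii). We do not claim that $5/2$ is optimal, and we do not decide whether small Sobolev solutions are global.

\subsection{Difficulties and strategy of the proof}

The usual energy estimate involves $\exp\big(C\int_0^T\|(\nabla u,\nabla\theta)\|_{L^\infty}dt\big)$. Waves with $\xi^{(2)}\approx0$ disperse slowly, so for Sobolev data the Strichartz bound for this integral is only $\ep T^{3/4}$. This is the origin of the exponent $4/3$.

Our starting point is the key idea of \cite{LL}: the weight $(1-\partial_2\theta)^{-2s}$ cancels the stretching by $\partial_2u^2$. This cancellation uses only that $\theta-x_2$ is transported by a divergence-free field, so it does not need dissipation. In Section~\ref{sec2} we extend it to all derivatives of top order. Of the four entries of $\nabla u$, only the shear $\partial_2u^1$ survives. The shear contains the factor $\cR_2$, so its time integral is essentially $\ep T^{1/2}$, which explains (i). Moreover, it acts \emph{triangularly}. Hence, as long as $\theta$ is small in $H^4$, higher norms grow only polynomially, even when $\ep T^{1/2}$ is large.

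For (ii), it then suffices to keep the $L^2$ mass above a frequency $\ep^{-\gamma}$ smaller than a high power of $\ep$. The difficulty is that Strichartz estimates bound three-wave interactions only by $T^{1/2}$. In Section~\ref{sec3} we improve this to $T^{1/4}$. The point is that the resonant triads with collinear group velocities form a regular family. The improved estimate loses derivatives, so in Section~\ref{sec4} we use it only up to a frequency close to $\ep T^{1/2}$. Above that frequency, we use a commutator gain.

Several further tools come from earlier work: modified energies \cite{HITW}, the space $V^2$ \cite{HHK}, frequency-dependent time intervals \cite{IKT}, and truncated Sobolev weights \cite{CKSTT}. Lemma~\ref{triad} uses a form of the nonlinear Loomis--Whitney inequality \cite{BCW,BHT}; Kinoshita \cite{Kin} studied degenerate transversality for the Zakharov--Kuznetsov equation. Part (iii) uses the short-wave method, see \cite{FS}.

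\paragraph{Notation.}
We write $D_t=\partial_t+u\cdot\nabla$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^2)}$. The letter $N$ denotes an element of $2^{\mathbb Z}$, and $f_N=P_Nf$ is a Littlewood--Paley piece. A function \emph{has frequency $N$} if its spectrum lies in $\{N/2\le|\xi|\le2N\}$. We set $\|f\|_{\cB^k}=\sum_NN^k\|f_N\|_\infty$.

We use the standard local theory in $H^r$, $r>2$, which the skew-adjoint term $\cR_1\theta$ does not affect. The lifespan is lower semicontinuous in $H^r$, and a solution continues, with any additional regularity, as long as its $H^r$ norm is bounded. By approximation, it suffices to prove our bounds for $\theta_0\in H^\infty$.

\section{The weighted energy}\label{sec2}

\subsection{Construction of the weighted energy}

Assume that $\|\nabla\theta\|_\infty\le1/2$, and put
\[
h=1-\partial_2\theta,\qquad Z_1=\nabla^\perp\rho=(h,\partial_1\theta),\qquad Z_2=(0,h^{-1}).
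\]
Differentiating $D_t\rho=0$ gives the classical identity $D_tZ_1=Z_1\cdot\nabla u$. Its first component,
$D_th=-h\,\partial_2u^2+\partial_1\theta\,\partial_2u^1$,
is the identity behind the weight of \cite{LL}. It yields
\begin{equation}\label{frame}
D_tZ_1-Z_1\cdot\nabla u=0,\qquad
D_tZ_2-Z_2\cdot\nabla u=-h^{-2}\,\partial_2u^1\,Z_1 .
\end{equation}
For an integer $n$, we view $\nabla^n\theta$ as a symmetric $n$-linear form and define
\[
e_j=\nabla^n\theta[\underbrace{Z_1,\dots,Z_1}_{j},\underbrace{Z_2,\dots,Z_2}_{n-j}],\qquad 0\le j\le n .
\]
Thus $\|e_0\|_2^2=\int(1-\partial_2\theta)^{-2n}(\partial_2^n\theta)^2dx$ is the weighted integral of \cite{LL}. The frame $(Z_1,Z_2)$ is bounded and has determinant one, so $\sum_j\|e_j\|_2\simeq\|\nabla^n\theta\|_2$.

\subsection{Estimates for the weighted energy}

\begin{Proposition}\label{poly}
There is $c_*>0$ such that, if $\|\theta\|_{H^4}\le c_*$ on $[0,T]$, then for every integer $n\ge5$,
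\[
\sup_{[0,T]}\|\theta\|_{H^n}\le C_n\langle T\rangle^{n+1}\Big(\|\theta_0\|_{H^n}+\sup_{[0,T]}\|\theta\|_{H^{n-1}}\Big).
\]
\end{Proposition}

\begin{proof}
Let $\mathcal Lv=\cR_1v-\cR^\perp v\cdot\nabla\theta$. Differentiating \eqref{sqg} $n$ times, we find for constant vectors $X_i$ that
\[
(D_t-\mathcal L)\nabla^n\theta[X_1,\dots,X_n]
=-\sum_i\nabla^n\theta[X_1,\dots,X_i\cdot\nabla u,\dots,X_n]+R .
\]
Here $R$ is a sum of products $\nabla^ku\,\nabla^{n+1-k}\theta$ with $2\le k\le n-1$. The Gagliardo--Nirenberg inequality gives $\|R\|_2\lesssim\|\theta\|_{H^4}\|\theta\|_{H^{n-1}}$.

The coefficients of $\nabla^n\theta$ in $e_j$ are bounded in $W^{1,\infty}$. Calder\'on's estimate \cite{Cal},
$\|[a,\cR_i]\partial_kf\|_2\lesssim\|\nabla a\|_\infty\|f\|_2$,
shows that commuting them with $\mathcal L$ costs $C\|\theta\|_{H^{n-1}}$ in $L^2$. By \eqref{frame}, we therefore have
\[
D_te_j=\mathcal Le_j-(n-j)h^{-2}\partial_2u^1\,e_{j+1}+R_j,\qquad \|R_j\|_2\lesssim\|\theta\|_{H^{n-1}},
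\]
with $e_{n+1}=0$. Since $\cR_i$ is skew-adjoint, $\langle a\cR_ie_j,e_j\rangle=\frac12\langle[a,\cR_i]e_j,e_j\rangle$. Calder\'on's estimate then gives
\[
|\langle\mathcal Le_j,e_j\rangle|\lesssim\|e_j\|_{H^{-1}}\|e_j\|_2\lesssim\|\theta\|_{H^{n-1}}\|e_j\|_2 .
\]
Consequently,
\[
\frac{d}{dt}\|e_j\|_2\le C\big(\|e_{j+1}\|_2+\|\theta\|_{H^{n-1}}\big).
\]
Integrating successively for $j=n,n-1,\dots,0$ proves the claim.
\end{proof}

\subsection{Estimates for radial Fourier weights}

We also need the same cancellation at cubic order, for general radial weights.

\subsubsection{Fourier notation}

A \emph{triad} is a triple with $\xi_1+\xi_2+\xi_3=0$. We write
\[
r_j=|\xi_j|,\qquad \Phi=\lambda(\xi_1)+\lambda(\xi_2)+\lambda(\xi_3),\qquad
\fa=\xi_1\times\xi_2=\xi_2\times\xi_3=\xi_3\times\xi_1,
\]
\[
\Lambda_m(f_1,f_2,f_3)=\int_{\xi_1+\xi_2+\xi_3=0}m\,\widehat f_1(\xi_1)\widehat f_2(\xi_2)\widehat f_3(\xi_3)\,d\xi_1d\xi_2 .
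\]
Symmetrizing the nonlinearity gives, with an absolute constant $c$,
\begin{equation}\label{m0}
\int(u\cdot\nabla\theta)z\,dx=c\,\Lambda_{m_0}(\theta,\theta,z),\qquad m_0=\fa\,(r_1^{-1}-r_2^{-1}).
\end{equation}

Let $\bN=(N_1,N_2,N_3)$ with $N_1\le N_2\le N_3\le8N_2$; no other ordered dyadic triples interact. A symbol $m$ \emph{has size $b$} on $\bN$ if
\[
|\partial_{\xi_1}^{\alpha}\partial_{\xi_2}^{\alpha'}m|\le C_{\alpha,\alpha'}\,b\,N_1^{-|\alpha|}N_2^{-|\alpha'|}
\qquad\text{for }N_j/4\le r_j\le4N_j .
\]
For example, $\fa$, $\Phi$ and $r_2^{-1}-r_3^{-1}$ have sizes $N_1N_2$, $1$ and $N_1/N_2^2$. If $m$ has size $b$ and $f_j$ has frequency $N_j$, Fourier inversion gives
\begin{equation}\label{kernel}
\begin{gathered}
\Lambda_m(f_1,f_2,f_3)=\iiint \mathcal K(y,y')f_1(x+y)f_2(x+y')f_3(x)\,dx\,dy\,dy',\\
\iint|\mathcal K|(1+N_1|y|+N_2|y'|)\,dy\,dy'\lesssim b .
\end{gathered}
\end{equation}
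In particular, H\"older's inequality applies to $\Lambda_m$ as it does to a product.

\begin{Lemma}\label{split}
If $m'$ has size $b/(N_1N_2)$, then $\fa m'$ is a sum of at most two symbols of the following types:
\begin{enumerate}
\item[(a)] $(\xi_j^{(2)}/r_j)\,\widetilde m$, where $\widetilde m$ has size $b$ and $N_j\simeq N_1$;
\item[(b)] a symbol of size $b$ supported in $\{|\Phi|\ge1/4\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $N_1\ge2^{-10}N_2$, write $\fa=\xi_1^{(1)}\xi_2^{(2)}-\xi_1^{(2)}\xi_2^{(1)}$. Otherwise $|\lambda(\xi_2)+\lambda(\xi_3)|\le1/4$. A smooth partition in the direction of $\xi_1$ then gives a piece of type (a), where $|\lambda(\xi_1)|\le3/4$, and a piece of type (b), where $|\lambda(\xi_1)|\ge1/2$.
\end{proof}

\subsubsection{The cubic correction}

A weight $w=w(r)\ge1$ is \emph{admissible} if it is nondecreasing and $|r^jw^{(j)}|\le C_jw$ for all $j$. We write $w\theta=w(|D|)\theta$, $W=w^2$ and $W_j=W(r_j)$. By \eqref{m0}, $\frac{d}{dt}\|w\theta\|_2^2$ is a constant multiple of $\Lambda_{m_w}(\theta,\theta,\theta)$, with the symmetric symbol
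\[
m_w=\fa\,m_w',\qquad m_w'=(W_1-W_3)(r_2^{-1}-r_3^{-1})+(W_2-W_3)(r_3^{-1}-r_1^{-1}).
\]
Hence
\begin{equation}\label{energy}
\big|\|w\theta(T)\|_2^2-\|w\theta_0\|_2^2\big|\lesssim\sum_{\bN}|\mathcal I_{\bN}|,\qquad
\mathcal I_{\bN}=\int_0^T\Lambda_{m_w}(\theta_{N_1},\theta_{N_2},\theta_{N_3})\,dt .
\end{equation}
The symbol $m_w'$ has size
\begin{equation}\label{sizes}
\frac{W(N_2)}{N_2}\quad\text{in general},\qquad
\frac{N_1W(N_2)}{N_2^2}\quad\text{if $w$ is constant on }[N_3/32,\infty).
\end{equation}
With all time norms taken over $[0,T]$, set
\[
Y_k=\|\theta\|_{L^\infty\cB^k}+\|\cR_2\theta\|_{L^1\cB^k}+\|\theta\|_{L^2\cB^1}\|\theta\|_{L^2\cB^k}.
\]

\begin{Proposition}\label{nf}
For an admissible weight, $\sum_{\bN}|\mathcal I_{\bN}|\lesssim Y_1\|w\theta\|_{L^\infty L^2}^2$. If $w$ is constant on $[L/32,\infty)$, then also
\[
\sum_{N_3\ge L}|\mathcal I_{\bN}|\lesssim L^{-1}Y_2\|w\theta\|_{L^\infty L^2}^2 .
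\]
\end{Proposition}

\begin{proof}
Let $k=1$ for the first estimate and $k=2$ for the second. By \eqref{sizes}, Lemma~\ref{split} applies with $b=L^{1-k}N_1^kW(N_2)$.

For type (a), we put $\cR_2\theta_{N_j}$ in $L^\infty$ and the other two factors in $L^2$. The frequencies of those two are comparable to $N_2$. Summation gives $L^{1-k}\|\cR_2\theta\|_{L^1\cB^k}\|w\theta\|^2_{L^\infty L^2}$.

For type (b), we use the equation
\[
D_t\theta_N=\cR_1\theta_N+G_N,\qquad G_N=-[P_N,u\cdot\nabla]\theta .
\]
The usual commutator estimate reads
\[
\|G_N\|_p\lesssim\|\theta\|_{\cB^1}\sum_{N'\ge N/16}\frac N{N'}\|\theta_{N'}\|_p,\qquad p=2,\infty .
\]
Indeed, the frequencies of $u$ below $N/16$ give a commutator bounded by $\|\nabla u\|_\infty\sum_{N'\simeq N}\|\theta_{N'}\|_p$. The other terms are estimated without the commutator, in divergence form when $N'\gg N$. It follows that
\begin{equation}\label{GN}
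\sum_NW(N)\|G_N\|_2^2\lesssim\|\theta\|_{\cB^1}^2\|w\theta\|_2^2,\qquad
\sum_NN^k\|G_N\|_\infty\lesssim\|\theta\|_{\cB^1}\|\theta\|_{\cB^k}.
\end{equation}

Let $m$ be of type (b). Then $m/(i\Phi)$ has size $b$, and we set
$\mathcal C_{\bN}=\Lambda_{m/(i\Phi)}(\theta_{N_1},\theta_{N_2},\theta_{N_3})$.
We differentiate the representation \eqref{kernel} of $\mathcal C_{\bN}$ in time. The three linear terms add up to $\Lambda_m$. Since $\nabla\cdot u=0$, the three transport terms combine into two, which contain
\[
(u(x)-u(x+y))\cdot\nabla\theta_{N_1}(x+y)\quad\text{and}\quad(u(x)-u(x+y'))\cdot\nabla\theta_{N_2}(x+y').
\]
By \eqref{kernel}, they are bounded by $b\|\nabla u\|_\infty\|\theta_{N_1}\|_\infty\|\theta_{N_2}\|_2\|\theta_{N_3}\|_2$. In the terms containing $G_{N_j}$, we also put the first factor in $L^\infty$, and we use \eqref{GN}. Thus
\[
\sum_{\bN}\Big|\frac{d}{dt}\mathcal C_{\bN}-\Lambda_m\Big|\lesssim L^{1-k}\|\theta\|_{\cB^1}\|\theta\|_{\cB^k}\|w\theta\|_2^2,\qquad
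\sum_{\bN}|\mathcal C_{\bN}|\lesssim L^{1-k}\|\theta\|_{\cB^k}\|w\theta\|_2^2 .
\]
Integration in time finishes the proof.
\end{proof}

\section{Resonant triads and a trilinear estimate}\label{sec3}

\subsection{Nearly resonant triads}

Let $\kappa=|\fa|/(r_1r_2)$ be the sine of the angle between $\xi_1$ and $\xi_2$.

\begin{Lemma}\label{triad}
There is $0<c_0\le1/4$ with the following property. Let $|\tau|\le c_0$, $T\ge1/c_0$ and $\mu>0$, and let $E_0$ be the set of triads with
\[
r_1\le r_2\le r_3,\qquad \mu/2\le r_1\le2\mu,\qquad 1/2\le r_3\le2,\qquad|\Phi-\tau|\le1/T .
\]
Then, uniformly in $\tau$ and $\mu$, all $f_j\ge0$ with $\|f_j\|_2=1$ satisfy
\[
T\int_{E_0}\kappa\,f_1(\xi_1)f_2(\xi_2)f_3(\xi_3)\,d\xi_1d\xi_2\lesssim T^{1/4}.
\]
\end{Lemma}

\begin{proof}
For $E\subset E_0$, put $\mathcal J(E)=T\int_Ef_1f_2f_3$.

\paragraph{Step 1: two bounds for $\mathcal J(E)$.}
Let $\{j,j'\}=\{2,3\}$, and let $E(\xi_j)$ be the set of $\xi_1$ that form a triad in $E$ with $\xi_j$. The Cauchy--Schwarz inequality gives
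\begin{equation}\label{schur}
\mathcal J(E)\le T\sup_{\xi_j}|E(\xi_j)|^{1/2}.
\end{equation}
Let $\bc_i=\nabla\lambda(\xi_i)$, and define
\[
D=\bc_1\times\bc_2+\bc_2\times\bc_3+\bc_3\times\bc_1,\qquad
A=r_1(\bc_1-\bc_j),\qquad B=r_1^{-1}(\bc_{j'}-\bc_j).
\]
Then $|A\times B|=|D|$. Since $\nabla\lambda$ is even and homogeneous of degree $-1$, both $A$ and $B$ are bounded on $E_0$. Suppose that $|D|\ge\delta$ on $E$, and that the values of $A$ on each slice $E(\xi_j)$ form a set of diameter at most $d$. We claim that
\begin{equation}\label{LW}
\mathcal J(E)\lesssim(1+d/\delta)\,\delta^{-1/2}.
\end{equation}

Take $j=3$; the other case is the same. Divide each slice according to the square of a grid of mesh $c\delta$ that contains $A$. There are at most $k\simeq(1+d/\delta)^2$ classes. Write $\xi_1\sim\xi_1'$ for points in the same class, and use primes for the quantities attached to $\xi_1'$. By Cauchy--Schwarz, $2xy\le x^2+y^2$ and symmetry,
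\[
\Big(\int_{E(\xi_3)}f_1f_2\,d\xi_1\Big)^2\le k\iint_{\xi_1\sim\xi_1'}f_1(\xi_1)^2f_2(\xi_2')^2\,d\xi_1d\xi_1' .
\]
We integrate this in $\xi_3$, using $(\xi_1,\xi_2',\xi_3)$ as variables. For fixed $\xi_1$ and $\xi_2'$, the map $\xi_3\mapsto(\Phi,\Phi')$ sends the domain of integration into a square of side $2/T$. If $c$ is small, its Jacobian there satisfies
\[
|(\bc_1'-\bc_3)\times(\bc_2-\bc_3)|=(r_1/r_1')\,|A'\times B|\gtrsim\delta .
\]
Its multiplicity there is bounded by an absolute constant. Indeed, after adding $r_2,r_1',r_3$ as unknowns, the preimages of a point are nondegenerate solutions of a polynomial system of fixed degree, and B\'ezout's theorem applies. Thus $\xi_3$ ranges over a set of measure $O(T^{-2}\delta^{-1})$. Cauchy--Schwarz in $\xi_3$ now gives \eqref{LW}.

\paragraph{Step 2: the degenerate resonances.}
Write $\xi_i=r_i\mathbf e(\phi_i)$ with $\mathbf e(\phi)=(\cos\phi,\sin\phi)$, and put $\sigma_i=\sin\phi_i$. Since $\bc_i=-\sigma_i\xi_i^\perp/r_i^2$,
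\[
D=\frac{\fa}{r_1^2r_2^2r_3^2}\big(\sigma_1\sigma_2r_3^2+\sigma_2\sigma_3r_1^2+\sigma_3\sigma_1r_2^2\big).
\]
In this step we normalize $r_2=1$ and put $\varrho=r_1$, $\omega=\phi_1-\phi_2$ and $a=\cos\omega$. Then $r_3^2=1+\varrho^2+2\varrho a$, and the shape of the triad is a point of the compact set
\[
\mathcal S=\{(\varrho,\phi_1,\phi_2):0\le\varrho\le1,\ \varrho+2a\ge0\}.
\]
Using $r_3\sigma_3=-(\varrho\sigma_1+\sigma_2)$, we find
\begin{equation}\label{Dg}
|D|=\frac{\kappa|g|}{r_3^3},\qquad g=\sigma_1\sigma_2P-\sigma_1^2-\varrho\sigma_2^2,\qquad P=\frac{r_3^3-1-\varrho^3}{\varrho},
\end{equation}
\[
r_3\Phi=(r_3-\varrho)\cos\phi_1+(r_3-1)\cos\phi_2 .
\]
The functions $P,g,\Phi,\phi_3,A$ are smooth in a neighborhood of $\mathcal S$, including at $\varrho=0$. Let $\Sigma=\{\Phi=g=0\}\cap\mathcal S$. We claim:
\begin{quote}
\emph{At each point of $\Sigma$ we have $\kappa\ne0$, and $(\Phi,g,\phi_j)$ is a local coordinate system for $j=2$ or $j=3$.}
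\end{quote}

If $r_3=\varrho$, the triad is equilateral and $g=-(\sigma_1^2+\sigma_1\sigma_2+\sigma_2^2)<0$. So on $\Sigma$ we may set $b=(r_3-1)/(r_3-\varrho)\in[0,1]$. The equation $\Phi=0$ says that the vector $\mathbf e(\phi_1)+b\,\mathbf e(\phi_2)$ is vertical. This vector is nonzero because $a\ge-1/2$. Hence rotating the triad changes $\Phi$ to first order, and $(\varrho,\omega)$ are local coordinates on the surface $\{\Phi=0\}$. On this surface, taking scalar products with the vertical vector shows that $\sigma_1\ne0$ and
\[
q:=\frac{\sigma_2}{\sigma_1}=\frac{a+b}{1+ab}\in[-1,1],\qquad g=\sigma_1^2\,(qP-1-\varrho q^2).
\]
On $\Sigma$ we thus have $qP=1+\varrho q^2$. Since $P\ge-\varrho^2$, this forces $q>0$. So, on the surface $\{\Phi=0\}$ and near $\Sigma$,
\[
g=\sigma_1^2q\,H,\qquad H=P-q^{-1}-\varrho q .
\]
If $a=1$, then $H=2(1+\varrho)\ne0$. Therefore $\kappa=|\sin\omega|\ne0$ on $\Sigma$.

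We now differentiate in $a$, with $\varrho$ fixed, at a point of $\Sigma$. We have
\[
\partial_aP=3r_3,\qquad \partial_ab=\frac{\varrho(1-\varrho)}{r_3(r_3-\varrho)^2}\ge0 .
\]
The function $q$ is nondecreasing in both $a$ and $b$, and $q^{-2}-\varrho\ge0$. Hence $dH/da\ge3$, so $d\Phi$ and $dg$ are independent on $\Sigma$.

Finally, $(\Phi,\phi_2,\phi_3)$ is a local coordinate system. Indeed, let a tangent vector annihilate these three differentials. It annihilates $d\phi_1$, because $\Phi=\sum_i\cos\phi_i$ and $\sigma_1\ne0$. It then annihilates $d\varrho$, because $\partial_\varrho\phi_3=\sin\omega/r_3^2\ne0$. So $d\phi_2$ and $d\phi_3$ cannot both lie in the span of $d\Phi$ and $dg$, and the claim follows.

\paragraph{Step 3: collection of the estimates.}
Cover $\Sigma$ by finitely many small open boxes in the coordinates of Step 2, on which $\kappa\simeq1$. By \eqref{Dg} and homogeneity, $|D|\simeq\kappa|g|$ on $E_0$. We choose $c_0$ so small that $|g|\gtrsim1$ on the part of $\mathcal S\cap\{|\Phi|\le2c_0\}$ outside the boxes.

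\emph{Case 1: the shape lies in a box with coordinates $(\Phi,g,\phi_j)$.} For fixed $\xi_j$, both $\xi_1$ and $A$ are uniformly Lipschitz functions of $(\Phi,g)$. On the set where $|g|\le T^{-1/2}$, the slices have measure $O(T^{-3/2})$, so \eqref{schur} gives $T^{1/4}$. On the set where $|g|\simeq\delta\ge T^{-1/2}$, we have $|D|\simeq\delta$ and $d\lesssim\delta+T^{-1}\lesssim\delta$. So \eqref{LW} gives $\delta^{-1/2}$, and the sum over dyadic $\delta$ is $O(T^{1/4})$.

\emph{Case 2: the shape lies outside the boxes.} Here $|D|\gtrsim\kappa$. On the set where $\kappa\le T^{-1/2}$, the slices $E(\xi_2)$ have measure $O(T^{-1/2})$. By \eqref{schur}, its contribution is $O(T^{-1/2}\cdot T\cdot T^{-1/4})=O(T^{1/4})$. The set where $\kappa\simeq\delta\ge T^{-1/2}$ contributes $O(\delta\cdot\delta^{-3/2})$, by \eqref{LW} with $d\lesssim1$. The dyadic sum is again $O(T^{1/4})$.
\end{proof}

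\subsection{The trilinear estimate}

Let $I$ be a compact interval and $v:I\to L^2$. With $f=e^{-t\cR_1}v$, define
\[
\Var_Iv=\sup_{t_0<\dots<t_k}\Big(\sum_i\|f(t_{i+1})-f(t_i)\|_2^2\Big)^{1/2},\qquad
\|v\|_{V(I)}=\sup_I\|v\|_2+\Var_Iv .
\]
This norm is subadditive under subdivision of $I$. Testing against $z=\sum_i\mathbf 1_{[t_i,t_{i+1})}e^{t\cR_1}z_i$ with $\sum_i\|z_i\|_2^2=1$, we get
\begin{equation}\label{dual}
\Var_Iv\lesssim\sup_{\|z\|_{V(I)}\le1}\Big|\int_I\int z\,(\partial_t-\cR_1)v\,dx\,dt\Big| .
\end{equation}

\begin{Proposition}\label{tri}
Put $\ell=\log(2+|I|)$. If $v$ has frequency $N$, then
\begin{equation}\label{stri}
\|v\|_{L^2_IL^\infty}\lesssim\ell N|I|^{1/4}\|v\|_{V(I)},\qquad
\|\cR_2v\|_{L^2_IL^\infty}\lesssim\ell^{3/2}N\|v\|_{V(I)} .
\end{equation}
If $m'$ has size $1/N_1$ on $\bN$ and $v_j$ has frequency $N_j$, then
\begin{equation}\label{trilinear}
\Big|\int_I\Lambda_{\fa m'}(v_1,v_2,v_3)\,dt\Big|
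\lesssim\min\big\{\ell^{3/2}N_1N_3|I|^{1/2},\ \ell^3N_3^2|I|^{1/4}\big\}\prod_j\|v_j\|_{V(I)} .
\end{equation}
\end{Proposition}

\begin{proof}
Put $T=|I|$. By scaling in $x$, we may take $N=1$ in \eqref{stri} and $N_3=1$ in \eqref{trilinear}. We normalize all $V(I)$ norms to one. For $T\le1/c_0$ everything follows from Bernstein's inequality, so let $T>1/c_0$.

\paragraph{Decomposition in time frequency.}
Extend $v$ and $f$ by zero, and write $f(t)=\int e^{it\nu}\widetilde f(\nu)\,d\nu$. Splitting $\R$ into progressions of step $\eta>0$ gives $\int\|f(t+\eta)-f(t)\|_2^2dt\lesssim\eta$. By Plancherel's theorem and averaging in $\eta$, we get $\int_{|\nu|\ge R}\|\widetilde f\|_2^2d\nu\lesssim R^{-1}$. Also $\|\widetilde f(\nu)\|_2\lesssim T$. Hence $v=v^\lo+v^\hi$, where
\begin{equation}\label{lohi}
v^\lo=\int_{|\nu|\le c_0/6}e^{it\nu}e^{t\cR_1}\widetilde f(\nu)\,d\nu,\qquad
\int_{|\nu|\le c_0/6}\|\widetilde f\|_2\,d\nu\lesssim\ell,\qquad\|v^\hi\|_{L^2_{t,x}}\lesssim1 .
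\end{equation}
In particular, $\|v^\lo\|_{L^\infty L^2}\lesssim\ell$. Moreover, $\|v^\lo\|_{L^2_{t,x}}\le T^{1/2}$.

\paragraph{Proof of \eqref{stri}.}
The kernel of $\cR_2^ke^{t\cR_1}$, localized to frequency one, is
\[
\int_0^{2\pi}\psi(x\cdot\mathbf e(\phi))\sin^k\!\phi\;e^{it\cos\phi}\,d\phi
\]
for a Schwartz function $\psi$. The variation of $\psi(x\cdot\mathbf e(\phi))$ in $\phi$ is bounded uniformly in $x$. So the kernel is $O(\langle t\rangle^{-1/2})$ for $k=0$, by van der Corput's lemma, as in \cite{EW}. It is $O(\langle t\rangle^{-1})$ for $k=2$, by one integration by parts.

By the $TT^*$ argument, on any interval of length at most $3T$, the operators $e^{t\cR_1}$ and $\cR_2e^{t\cR_1}$ map $L^2$ functions of frequency one to $L^2_tL^\infty_x$ with norms $O(T^{1/4})$ and $O(\ell^{1/2})$. We apply this to $v^\lo$ through \eqref{lohi}, and we use Bernstein's inequality for $v^\hi$.

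\paragraph{The first bound in \eqref{trilinear}.}
We use Lemma~\ref{split} with $b\simeq1$. A symbol of type (a) contributes at most $CT^{1/2}\|\cR_2v_j\|_{L^2_IL^\infty}\lesssim\ell^{3/2}N_1T^{1/2}$. For type (b), we integrate over $t\in\R$ and decompose the arguments as
\begin{equation}\label{four}
(v_1^\hi,v_2,v_3)+(v_1^\lo,v_2^\hi,v_3)+(v_1^\lo,v_2^\lo,v_3^\hi)+(v_1^\lo,v_2^\lo,v_3^\lo).
\end{equation}
The last term contributes zero, since $|\Phi|\ge1/4>c_0/2$. In the others we apply Bernstein's inequality to the first factor. We then put the ``hi'' factor and one other factor in $L^2_{t,x}$, and the remaining one in $L^\infty L^2$. This gives $\ell N_1T^{1/2}$.

\paragraph{The second bound in \eqref{trilinear}.}
Insert a smooth cutoff $\zeta(t)$ at scale $T$, equal to one on $I$ and supported in an interval of length $3T$, and use \eqref{four} again. In the first three terms, we put the ``hi'' factor in $L^2_{t,x}$ and the other two in $L^2L^\infty$ and $L^\infty L^2$. This gives $\ell^2T^{1/4}$.

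By \eqref{lohi}, the last term is at most $C\ell^3$ times the supremum of
\[
\int_{\xi_1+\xi_2+\xi_3=0}T\langle T(\Phi-\tau)\rangle^{-2}\,\frac{|\fa|}{N_1}\,f_1f_2f_3\,d\xi_1d\xi_2
\]
over $|\tau|\le c_0/2$ and $f_j\ge0$ with $\|f_j\|_2=1$, supported where $N_j/2\le r_j\le2N_j$. The region $|\Phi-\tau|\ge c_0/2$ contributes $O(T^{-1})$. In the rest, we relabel so that $r_1\le r_2\le r_3$; then $|\fa|/N_1\lesssim\kappa$. We apply Lemma~\ref{triad} to each slab $|\Phi-\tau-k/T|\le1/T$ with $|k|\le c_0T/2$, and sum with the weights $\langle k\rangle^{-2}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec4}

From now on $\ell=|\log\ep|$. Given an admissible weight $w$ and lengths $T_N$, define
\[
F(T')=\sup_N\ \sup_{I\subset[0,T'],\ |I|\le T_N}w(N)\|\theta_N\|_{V(I)} .
\]
For $H^\infty$ solutions, $F$ is continuous and $F(0)\lesssim\|w\theta_0\|_2$. By \eqref{m0} and \eqref{dual},
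\begin{equation}\label{var}
\Var_I\theta_N\lesssim\sup_{\|z\|_{V(I)}\le1}\sum_{N'\le N''}\Big|\int_I\Lambda_{m_0}(\theta_{N'},\theta_{N''},z_N)\,dt\Big| .
\end{equation}
After the three frequencies are put in increasing order, there are two kinds of terms.
\begin{itemize}
\item[(A)] If $N''\le16N$, then $N''\simeq N$ and $m_0/\fa$ has size $1/N'$.
\item[(B)] If $N''>16N$, then $N'\ge N''/8$ and $m_0/\fa$ has size $N/(N'')^2$.
\end{itemize}

\subsection{Stability up to the cubic time}

\begin{proof}[Proof of (i)]
Take $w=\langle r\rangle^s$, $T=c_s\ep^{-2}\ell^{-3}$ and $T_N=T\langle N\rangle^{-2}$. Suppose that $\|\theta\|_{H^s}\le2\ep$ on $[0,T']\subset[0,T]$ and that $F=F(T')\le C_0\ep$.

Let $|I|\le T_N$. By the first bound in \eqref{trilinear}, the terms (A) contribute at most
\[
C\ell^{3/2}NT_N^{1/2}\langle N\rangle^{-s}F^2\sum_{N'}N'\langle N'\rangle^{-s}\lesssim\ell^{3/2}T^{1/2}\langle N\rangle^{-s}F^2 .
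\]
For the terms (B), we divide $I$ into $O(\langle N''\rangle^2/\langle N\rangle^2)$ intervals of length at most $T_{N''}$. They contribute at most
\[
C\ell^{3/2}F^2\sum_{N''>N}\frac{\langle N''\rangle^2}{\langle N\rangle^2}\,\frac{N^2}{(N'')^2}\,NN''\,T_{N''}^{1/2}\langle N''\rangle^{-2s}
\lesssim\ell^{3/2}T^{1/2}\langle N\rangle^{-s}F^2 .
\]
Hence $F\le C\ep+Cc_s^{1/2}C_0^2\ep\le C_0\ep/2$, if we choose $C_0$ large and then $c_s$ small.

Next, we apply \eqref{stri} on $O(\langle N\rangle^2)$ intervals of length at most $T_N$. Since $\sum_NN^2\langle N\rangle^{1-s}<\infty$ for $s>3$, we obtain
\[
\|\cR_2\theta\|_{L^2\cB^1}\lesssim\ell^{3/2}F,\qquad\|\theta\|_{L^2\cB^1}\lesssim\ell T^{1/4}F .
\]
Thus $Y_1\lesssim\ep+c_s^{1/2}C_0+C_0^2\ell^{1/2}\ep$, which is small. By \eqref{energy} and Proposition~\ref{nf}, $\|\theta\|_{H^s}\le3\ep/2$ on $[0,T']$. Both assumptions are improved, and continuity gives (i).
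\end{proof}

\subsection{Existence beyond the cubic time}

\begin{proof}[Proof of (ii)]
Choose $0<\gamma\le1/100$ with $4\beta\le10-10\gamma$, and an integer $s\ge1000/\gamma$. Put
\[
T=\ep^{-\beta},\qquad M=\ep^{-\gamma},\qquad L=\ep^{1-\gamma}T^{1/2},\qquad T_N=\min\{T,\ \ep^{4\gamma-4}N^{-8}\}.
\]
For small $\ep$, we have $L\gg M$, and $T_N=T$ for $N\le64M$.

Let $\chi$ be smooth and nondecreasing on $[0,\infty)$, with $\chi(r)\le r$, $\chi(r)=r$ on $[0,1/2]$, and $\chi$ constant on $[1,\infty)$. We take $w(r)=\langle M\chi(r/M)\rangle^s$. This weight is admissible uniformly in $M$, is constant on $[M,\infty)$, and satisfies $w\simeq\langle\min(r,M)\rangle^s$. Suppose that on $[0,T']\subset[0,T]$,
\begin{equation}\label{boot}
\|w\theta\|_2\le2\ep,\qquad\|\theta\|_{H^4}\le C_0\ep,\qquad F=F(T')\le C_0\ep .
\end{equation}
Constants that multiply a power of $\ep$ higher than the one we need may depend on $C_0$.

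\paragraph{Estimates for the high frequencies.}
For $N\ge M$, the first bound in \eqref{boot} gives $\|\theta_N\|_2\lesssim\ep/w(M)\lesssim\ep^{1000}$. Proposition~\ref{poly} with $n=5$ gives $\|\theta_N\|_2\lesssim\ep T^6N^{-5}\le\ep^{-14}N^{-5}$. Taking the geometric mean with exponents $1/10$ and $9/10$, we get
\begin{equation}\label{tail}
\sum_{N\ge M}N^4\|\theta_N(t)\|_2\le\ep^{80}.
\end{equation}
Together with the bound on $w\theta$, this gives $\|\theta\|_{H^4}\le C\ep$, with $C$ independent of $C_0$.

\paragraph{Estimates for $F$.}
Let $|I|\le T_N$. For the terms (A) of \eqref{var}, we use the first bound in \eqref{trilinear} when $N'\le N\langle|I|\rangle^{-1/4}$, and the second one for the remaining $O(\ell)$ values of $N'$. Their sum is at most $C\ell^4N^2T_N^{1/4}F^2/w(N)$.

The terms (B) with $N''\le8M$ need no subdivision of $I$. They contribute at most
\[
C\ell^3T^{1/4}F^2\sum_{N<N''\le8M}\frac{(N'')^2}{w(N'')^2}\lesssim\frac{\ell^3T^{1/4}F^2}{w(N)} .
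\]
For the terms (B) with $N''>8M$, we use H\"older's inequality and \eqref{tail}. They contribute at most $CT\ep^{81}/w(M)$. Altogether,
\begin{equation}\label{varN}
w(N)\Var_I\theta_N\lesssim\ell^4\big(N^2T_N^{1/4}+T^{1/4}\big)\ep^2\lesssim\ell^4\ep^{1+\gamma}.
\end{equation}
Hence $F\le C\ep$, with $C$ independent of $C_0$.

\paragraph{Estimates for $\|w\theta\|_2$.}
We split the sum in \eqref{energy}, taken over a time interval $[0,t]\subset[0,T']$, into three parts.

\emph{Case 1: $N_3\le64M$.} We use the first size in \eqref{sizes} and the second bound in \eqref{trilinear}. This gives $|\mathcal I_{\bN}|\lesssim\ell^3N_1N_2T^{1/4}\ep^3$. The sum is $O(\ell^3M^2T^{1/4}\ep^3)=O(\ep^{2+\gamma})$.

\emph{Case 2: $64M<N_3<L$.} Now the second size in \eqref{sizes} applies. We divide $[0,t]$ into $O(T/T_L)$ intervals of length at most $T_L$, where $T_L$ is defined like $T_N$. On each of them, \eqref{trilinear} gives the bound $C\ell^3T_L^{1/4}\ep^3N_1^2/w(N_1)$. We have $\sum_{N_1<L}N_1^2/w(N_1)\lesssim1+L^2M^{-s}\lesssim1$, and there are $O(\ell)$ pairs $(N_2,N_3)$. The total is therefore bounded by a constant times
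\[
\ell^4\ep^3\,T\,T_L^{-3/4}\le\ell^4\ep^2\big(\ep T^{1/4}+\ep^{10-9\gamma}T^4\big)\lesssim\ell^4\ep^{2+\gamma}.
\]
This is where $\beta<5/2$ is needed.

\emph{Case 3: $N_3\ge L$.} We estimate $Y_2$ by \eqref{stri} for $N\le M$ and by \eqref{tail} for $N>M$. This gives
\[
Y_2\lesssim\ep+\ell^{3/2}T^{1/2}\ep+\ell^2T^{1/2}\ep^2 .
\]
By Proposition~\ref{nf}, these triples contribute $O(L^{-1}Y_2\ep^2)=O(\ell^2\ep^{2+\gamma})$.

Thus $\|w\theta\|_2^2\le\ep^2+C\ell^4\ep^{2+\gamma}$. If $C_0$ is large and $\ep$ is small, all three bounds in \eqref{boot} are improved. The solution therefore exists on $[0,T]$. Iterating Proposition~\ref{poly} from $n=5$ to $n=s$ gives the stated $H^s$ bound.

\paragraph{Comparison with the linear flow.}
Let $\vartheta=\theta-e^{t\cR_1}\theta_0$. For $N\le M$, the first inequality in \eqref{varN} gives
\[
\|\vartheta_N\|_{V([0,T])}\lesssim\ell^4M^2T^{1/4}\ep^2\langle N\rangle^{-s}\lesssim\ep^{1.35}\langle N\rangle^{-s}.
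\]
Frequencies above $M$ are negligible by \eqref{tail}. Frequencies below $\ep^{10}$ contribute $O(T\ep^{12})$ in $L^2$, because $u\cdot\nabla\theta=\nabla\cdot(u\theta)$. Summing over the remaining $O(\ell)$ frequencies gives $\|\vartheta\|_{H^4}\le\ep^{4/3}$, and (ii) is proved. By \eqref{stri} and \eqref{tail}, we also obtain
\begin{equation}\label{shearerr}
\int_0^t\|\cR_2\vartheta\|_{\cB^1}\,dt'\le\ep^{4/3}t^{1/2},\qquad1\le t\le T. \qedhere
\end{equation}
\end{proof}

\subsection{Growth at the cubic time}

\begin{proof}[Proof of (iii)]
Put $T=K^2\ep^{-2}$. We first construct a solution with a large accumulated shear, and then superpose a short wave on it.

\paragraph{The background.}
Fix a nonzero function $g$ with $\|g\|_{H^{\max(s,s_{9/4})}}\le1/2$, such that $\widehat g(k,\eta)$ is smooth, even, nonnegative and supported in $\{|k|\le1/4,\ 1\le|\eta|\le2\}$. Let $\bar\theta$ be the solution with datum $\bar\theta_0=\ep T^{-1/2}g(x_1/T,x_2)$. For small $\ep$, part (ii) with $\beta=9/4$ applies to it on $[0,T]$. In what follows, $D_t$, $h$ and $Z_i$ refer to $\bar\theta$.

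With $\xi=(k/T,\eta)$, the shear of the linear solution is a positive multiple of
\[
\ep T^{-1/2}\iint\frac{\eta^2}{|\xi|}\,\widehat g(k,\eta)\cos\big(kx_1/T+\eta x_2+t\lambda(\xi)\big)\,dk\,d\eta .
\]
For $0\le t\le T$, $|x_1|\le T$ and $|x_2|\le1/4$, the argument of the cosine has modulus at most one. So this shear is at least $c\ep T^{-1/2}$ there. The particle path $X(t)$ starting at the origin stays in that region, because $\|\bar u\|_\infty+\|\bar\theta\|_\infty\lesssim\ep$ and $\bar\theta-x_2$ is transported. Since $h\simeq1$, estimate \eqref{shearerr} yields
\[
\int_0^T(h^{-2}\partial_2\bar u^1)(t,X(t))\,dt\ge(c\ep-C\ep^{4/3})T^{1/2}\gtrsim K .
\]
Let $D_t\varphi=0$ with $\varphi(0,x)=x_1$. By \eqref{frame},
\[
D_t(Z_1\cdot\nabla\varphi)=0,\qquad D_t(Z_2\cdot\nabla\varphi)=-h^{-2}\partial_2\bar u^1\,Z_1\cdot\nabla\varphi .
\]
Initially, $Z_1\cdot\nabla\varphi=h\simeq1$ and $Z_2\cdot\nabla\varphi=0$. Hence $|\nabla\varphi(T,\cdot)|\ge2c_1K$ in a neighborhood of $X(T)$, where $c_1>0$ depends only on $s$.

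\paragraph{The short wave.}
Keep $\ep$ and $K$ fixed, and let $n\to\infty$. Put $\bar\rho=\bar\theta-x_2$, and define
\[
v_n=\ep n^{-s}\operatorname{Re}(\mathcal Ae^{in\varphi}),\qquad
D_t\mathcal A=-i\,\frac{\nabla^\perp\varphi\cdot\nabla\bar\rho}{|\nabla\varphi|}\,\mathcal A .
\]
Here $\mathcal A(0)\in C_c^\infty$ has $L^2$ norm $1/2$. Its support is so close to the origin that $\mathcal A(T)$ is supported in the above neighborhood. This is possible because $|\mathcal A|$ is transported.

Since $\nabla\varphi\ne0$, the standard expansion of a multiplier on an oscillating function gives
\[
\cR^\perp(\mathcal Ae^{in\varphi})=i\frac{\nabla^\perp\varphi}{|\nabla\varphi|}\mathcal Ae^{in\varphi}+O_{L^2}(n^{-1}).
\]
So $\bar\theta+v_n$ solves \eqref{sqg} on $[0,T]$ up to an error $O(n^{-s-1}+n^{1-2s})$ in $L^2$.

Let $\theta$ be the solution with the Schwartz datum $\theta_0=\bar\theta_0+v_n(0)$. For large $n$, we have $\|\theta_0\|_{H^s}\le\ep$. Moreover, $\theta_0\to\bar\theta_0$ in $H^3$, so $\theta$ exists on $[0,T]$. The gradient of $\bar\theta+v_n$ is bounded uniformly in $n$. The $L^2$ estimate for the difference therefore gives
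\[
\|\theta-\bar\theta-v_n\|_{L^\infty L^2}=o(n^{-s}).
\]
Let $\Pi_n$ be the projection onto $\{|\xi|\ge c_1Kn\}$. We have $\|\Pi_n\bar\theta(T)\|_2=o(n^{-s})$ by smoothness, and $\|(1-\Pi_n)v_n(T)\|_2=o(n^{-s})$ by nonstationary phase. Also $n^s\|v_n(T)\|_2\to\ep/(2\sqrt2)$. For large $n$, we conclude that
\[
\|\theta(T)\|_{H^s}\ge(c_1Kn)^s\|\Pi_n\theta(T)\|_2\ge\tfrac14c_1^sK^s\ep .
\]
This proves (iii), and with it Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BHT} I. Bejenaru, S. Herr, D. Tataru, A convolution estimate for two-dimensional hypersurfaces, \emph{Rev. Mat. Iberoam.} 26 (2010).
\bibitem{BCW} J. Bennett, A. Carbery, J. Wright, A non-linear generalisation of the Loomis--Whitney inequality and applications, \emph{Math. Res. Lett.} 12 (2005).
\bibitem{BCSW} R. Bianchini, T. Crin-Barat, L.-Y. Shou, S. Wang, Sharp asymptotic stability of the IPM equation in $\R^2$ via isopycnal coordinates, arXiv:2611.06241.
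\bibitem{Cal} A. P. Calder\'on, Commutators of singular integral operators, \emph{Proc. Nat. Acad. Sci. USA} 53 (1965).
\bibitem{CMX} M. Cannone, C. Miao, L. Xue, Global regularity for the supercritical dissipative quasi-geostrophic equation with large dispersive forcing, arXiv:1108.5554.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation, \emph{Math. Res. Lett.} 9 (2002).
\bibitem{CMT} P. Constantin, A. Majda, E. Tabak, Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar, \emph{Nonlinearity} 7 (1994).
\bibitem{EW} T. M. Elgindi, K. Widmayer, Sharp decay estimates for an anisotropic linear semigroup and applications to the surface quasi-geostrophic and inviscid Boussinesq systems, \emph{SIAM J. Math. Anal.} 47 (2015).
\bibitem{FS} S. Friedlander, R. Shvydkoy, The unstable spectrum of the surface quasi-geostrophic equation, \emph{J. Math. Fluid Mech.} 7 (2005).
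\bibitem{HHK} M. Hadac, S. Herr, H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, arXiv:0708.2011.
\bibitem{HITW} J. K. Hunter, M. Ifrim, D. Tataru, T. K. Wong, Long time solutions for a Burgers--Hilbert equation via a modified energy method, \emph{Proc. Amer. Math. Soc.} 143 (2015).
\bibitem{IKT} A. D. Ionescu, C. E. Kenig, D. Tataru, Global well-posedness of the KP-I initial-value problem in the energy space, \emph{Invent. Math.} 173 (2008).
\bibitem{JK} C. Jurja, H. Ko, The effect of linear stratification on the stability of a rest state in the 2D inviscid Boussinesq system, arXiv:2508.04514.
\bibitem{JW} C. Jurja, K. Widmayer, Long-time stability of a stably stratified rest state in the inviscid 2D Boussinesq equation, arXiv:2408.15154.
\bibitem{Kin} S. Kinoshita, Global well-posedness for the Cauchy problem of the Zakharov--Kuznetsov equation in 2D, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 38 (2021).
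\bibitem{KN} A. Kiselev, F. Nazarov, Global regularity for the critical dispersive dissipative surface quasi-geostrophic equation, arXiv:0908.0925.
\bibitem{LL} S. Li, Y. Li, Sharp asymptotic stability of the incompressible porous medium equation on the whole plane, arXiv:2611.14130.
\bibitem{Wan} R. Wan, Long time stability for the dispersive SQG equation and Boussinesq equations in Sobolev space $H^s$, \emph{Commun. Contemp. Math.} 22 (2020).
\bibitem{WC} R. Wan, J. Chen, Global well-posedness for the 2D dispersive SQG equation and inviscid Boussinesq equations, \emph{Z. Angew. Math. Phys.} 67 (2016).
\end{thebibliography}

\end{document}
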